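\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Shearing and the Bloch constant of convex maps]{Shearing and the Bloch constant of convex maps of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graham and Varolin asked in 1996 whether the image of every normalized convex map of $\B^n$ contains a ball of radius $\pi/4$, as it does for $n=1$. We show that the answer is negative for all $n\geq 2$, by means of a shear of $\C^2$. Bracci's shearing process also leads to lower bounds which exceed the Koebe constant $1/2$ uniformly in $n$. We prove that the Bloch constant of convex maps lies between $0.607$ and $0.732$ for $n=2$, and that as $n\to\infty$ it converges to a number between $0.544$ and $0.599$.
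\end{abstract}

\maketitle

\section{Introduction}

Let $\B^n$ be the Euclidean unit ball of $\C^n$ and $\D=\B^1$. Let $K(\B^n)$ be the class of univalent maps $f:\B^n\to\C^n$ with convex image, normalized by $f(0)=0$ and $df_0={\sf id}$. For such a map let $r(f)$ be the supremum of the radii of the balls, with arbitrary center, contained in $f(\B^n)$. The {\sl Bloch constant of convex maps} is
\[
\beta_n:=\inf\{r(f): f\in K(\B^n)\}.
\]

In dimension one, a classical theorem going back to Szeg\H{o} \cite{Sz} (see also \cite{Mi}) states that $\beta_1=\pi/4$. The strip map $\artanh$ is extremal.

In higher dimension, Graham and Varolin \cite{GV} posed the following question: {\sl if $f\in K(\B^n)$, must $f(\B^n)$ contain a ball of radius $\pi/4$?} They proved that this is so when $f$ is odd, and more generally they found the Bloch constant of convex maps with $k$-fold symmetry, $k\geq 2$. Graham \cite{Gr} then obtained a positive answer for the Roper--Suffridge extensions \cite{RS} of convex functions of the disc. For the whole class, the only bounds we are aware of are
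\[
\frac12\leq\beta_n\leq\frac\pi4.
\]
The first comes from the growth theorem (see, {\sl e.g.}, \cite{FT}, \cite{GK}), and the second from the Roper--Suffridge extension of the strip map.

In this paper we prove that neither bound is sharp when $n\geq2$. For the upper one, it suffices to compose the extension of the strip map with the shear $(w_1,w_2)\mapsto(w_1+\frac12w_2^2,w_2)$. This gives
\[
\Psi(z_1,z_2):=\left(\artanh z_1+\frac{z_2^2}{2(1-z_1^2)},\ \frac{z_2}{\sqrt{1-z_1^2}}\right),\quad (z_1,z_2)\in\B^2.
\]

\begin{theorem}\label{example}
The map $\Psi$ belongs to $K(\B^2)$ and $r(\Psi)\leq\frac12\sqrt{\pi-1}<\frac\pi4$. The question of Graham and Varolin has a negative answer in every dimension $n\geq2$.
\end{theorem}

The map $\Psi$ is an instance of Muir's extension operator \cite{Mu}, so its convexity is already known; a short proof is included in Lemma \ref{tube}. The new point is the size of its inscribed balls.

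Our main result locates $\beta_n$ in a much narrower range and shows that it keeps dropping after $n=2$.

\begin{theorem}\label{main}
The sequence $(\beta_n)$ is non-increasing. We have
\begin{equation}\label{dim2}
0.6070\ldots=\frac{\sqrt{131}-\sqrt3}{16}\leq\beta_2\leq\frac{\sqrt{\pi-1}}{2}=0.7317\ldots
\end{equation}
and, for all $n\geq2$,
\begin{equation}\label{dimn}
0.5440\ldots=\frac{\sqrt{137}-3}{16}\leq\beta_n\leq1-\left(\frac56\right)^5+\frac1{\sqrt n}.
\end{equation}
In particular, $0.544<\lim_{n\to\infty}\beta_n<0.599<\beta_2<\beta_1$.
\end{theorem}

The lower bounds start from the {\sl shearing process} of Bracci \cite{B}, further developed in \cite{BR}. There, the inequality defining a Herglotz vector field is averaged over a weighted circle action, so that only the coefficient of a shear survives. We average the inequality defining convexity in the same way, and control the shear coefficient in every pair of orthogonal directions. This gives no information on quadratic terms of the form $\ell(z)z$ with $\ell$ linear. However, such terms disappear when one averages over the normals at the points where a largest inscribed ball touches the boundary. Proposition \ref{balanced} turns this observation into an estimate which is independent of $n$.

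Theorem \ref{example} and the monotonicity of $(\beta_n)$ are proved in Section \ref{shear}. The lower bounds are proved in Section \ref{lower}, and the upper bound in \eqref{dimn} in Section \ref{upper}. We do not determine the exact value of $\beta_n$ for any $n\geq2$.

\section{The shearing process of convex maps}\label{shear}

\subsection{Shearing the class $K(\B^n)$}
We use the following criterion of Kikuchi \cite{Ki} and Gong, Wang and Yu \cite{GWY} (see also \cite[Section 6.3]{GK}). A locally biholomorphic map $f:\B^n\to\C^n$ with $f(0)=0$ and $df_0={\sf id}$ belongs to $K(\B^n)$ if and only if
\begin{equation}\label{crit}
\Re\la(df_z)^{-1}d^2f_z(v,v),z\ra\leq\|v\|^2
\end{equation}
for all $z\in\B^n$ and $v\in\C^n$ with $\Re\la z,v\ra=0$. Here the Hermitian product is linear in the first variable. In particular, if $f\in K(\B^n)$ and $0<\rho<1$, then $f_\rho(z):=\rho^{-1}f(\rho z)$ is a bounded element of $K(\B^n)$.

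For $f\in K(\B^n)$, $n\geq2$, we write
\[
f(z)=z+P(z)+O(\|z\|^3),\qquad P(z)=B(z,z),
\]
with $B$ symmetric and bilinear.

\begin{proposition}\label{shearK}
If $f\in K(\B^n)$ and $\la x,y\ra=0$, then $|\la P(x),y\ra|\leq\frac12\|x\|^2\|y\|$.
\end{proposition}

\begin{proof}
We may assume $\|x\|=\|y\|=1$ and, after multiplying $x$ by a unimodular constant, $\la P(x),y\ra\geq0$. The function
\[
\Gamma(\zeta):=\la(df_{\zeta y})^{-1}d^2f_{\zeta y}(x,x),y\ra
\]
is holomorphic in $\D$, and $\Gamma(0)=2\la P(x),y\ra$. For $0<\rho<1$ and $\theta\in\R$, apply \eqref{crit} with $z=\rho e^{2i\theta}y$ and $v=e^{i\theta}x$. This gives $\rho\,\Re\Gamma(\rho e^{2i\theta})\leq1$. Averaging in $\theta$ we get $\rho\,\Gamma(0)\leq1$, and we let $\rho\to1$.
\end{proof}

The shear $(z_1+az_2^2,z_2)$ is convex exactly when $|a|\leq\frac12$ (see \cite{RS}). Hence for $n=2$ the proposition says that the shearing of a convex map, in the sense of \cite{B}, is convex. The same constant occurs in \cite{Mu} and \cite{MS}, and we claim no novelty for this estimate. What we need are two of its consequences.

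Let $e_1,e_2\in\C^n$ be orthonormal. For $x=x_1e_1+x_2e_2$ write
\begin{equation}\label{expP}
\begin{split}
\la P(x),e_1\ra&=p_0x_1^2+p_1x_1x_2+p_2x_2^2,\\
\la P(x),e_2\ra&=q_0x_1^2+q_1x_1x_2+q_2x_2^2,
\end{split}
\end{equation}
and set
\begin{equation}\label{defc}
c_0:=q_0,\quad c_1:=q_1-p_0,\quad c_2:=q_2-p_1,\quad c_3:=-p_2.
\end{equation}

\begin{corollary}\label{cubic}
Let $f\in K(\B^n)$. Then $|c_1|\leq\frac{3\sqrt3}{4}$. Moreover, if $A,D\in\R$ and $N:=\sqrt{A^2+4D^2}$, then
\begin{equation}\label{AD}
|Ac_0-iD(c_1-c_3)|\leq\frac12\sqrt{N^2+2|D|N}.
\end{equation}
\end{corollary}

\begin{proof}
The vector $y=-\overline{x_2}e_1+\overline{x_1}e_2$ is orthogonal to $x$, has the same norm, and satisfies
\[
\la P(x),y\ra=C(x_1,x_2):=c_0x_1^3+c_1x_1^2x_2+c_2x_1x_2^2+c_3x_2^3.
\]
By Proposition \ref{shearK}, $|C|\leq\frac12$ on the unit sphere of $\C^2$. Averaging $e^{-i\theta}C(\sqrt{2/3},e^{i\theta}/\sqrt3)$ in $\theta$, we obtain $\frac{2}{3\sqrt3}|c_1|\leq\frac12$.

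Next, write $A=N\cos2\phi$ and $2D=N\sin2\phi$. Expanding, one finds
\begin{multline*}
\cos\phi\;C(\cos\phi,-i\sin\phi)+\sin\phi\;C(-\sin\phi,-i\cos\phi)\\
=c_0\cos2\phi-\tfrac i2(c_1-c_3)\sin2\phi.
\end{multline*}
So the left side of \eqref{AD} is at most
\[
\tfrac N2(|\cos\phi|+|\sin\phi|)=\tfrac N2\sqrt{1+|\sin2\phi|}=\tfrac12\sqrt{N^2+2|D|N}.\qedhere
\]
\end{proof}

\subsection{Shearing the strip map}
On $\C^2$ we use the real orthonormal coordinates $\Re w_1$ and
\[
y:=\Im w_1,\qquad s:=\frac{\Re w_2+\Im w_2}{\sqrt2},\qquad t:=\frac{\Re w_2-\Im w_2}{\sqrt2}.
\]
Thus $|w_2|^2=s^2+t^2$ and $\Im(w_2^2)=s^2-t^2$.

\begin{lemma}\label{tube}
Let $\psi(\sigma):=\frac12(\arcsin\sigma-\sigma)$ for $0\leq\sigma<1$. Then $\Psi$ is univalent, and $\Psi(\B^2)$ is the set of $w\in\C\times\D$ such that
\begin{equation}\label{image}
y+t^2+\psi(|w_2|^2)<\frac\pi4,\qquad -y+s^2+\psi(|w_2|^2)<\frac\pi4.
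\end{equation}
In particular, $\Psi\in K(\B^2)$.
\end{lemma}

\begin{proof}
If $z_1=\tanh w_1$ with $|y|<\pi/4$, then $(1-|z_1|^2)/|1-z_1^2|=\cos2y$. Therefore $E(z):=(\artanh z_1,z_2/\sqrt{1-z_1^2})$ maps $\B^2$ biholomorphically onto
\[
\left\{w\in\C\times\D:\ |y|<\frac\pi4-\frac12\arcsin|w_2|^2\right\}.
\]
The map $\Psi$ is $E$ followed by the shear $(w_1+\frac12w_2^2,w_2)$. Hence it is univalent, and its image is defined in $\C\times\D$ by
\[
\left|y-\frac{s^2-t^2}2\right|<\frac\pi4-\frac{s^2+t^2}2-\psi(|w_2|^2),
\]
which is \eqref{image}. Since $\psi$ is convex and increasing, the left sides in \eqref{image} are convex functions on $\C\times\D$. Finally, $\Psi(0)=0$ and $d\Psi_0={\sf id}$.
\end{proof}

To pass to higher dimension we use the extension operator of Pfaltzgraff and Suffridge \cite{PS}. The concavity property behind the next lemma is a special case of a theorem of Xiong \cite{X} on the Bergman kernel of convex domains. We include an elementary argument for the case at hand.

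\begin{lemma}\label{mono}
For all $n\geq1$ we have $\beta_{n+1}\leq\beta_n$.
\end{lemma}

\begin{proof}
Let $f\in K(\B^n)$, $\Omega:=f(\B^n)$ and $J(z):=\det df_z$. The map
\[
\tilde f(z,z_{n+1}):=\big(f(z),z_{n+1}J(z)^{\frac1{n+1}}\big),
\]
where the root equals $1$ at $0$, is normalized and univalent on $\B^{n+1}$. Its image is $\{(w,\omega)\in\Omega\times\C:|\omega|<R(w)\}$, where
\[
R(f(z)):=|J(z)|^{\frac1{n+1}}\sqrt{1-\|z\|^2}.
\]

For $w=f(z)$, let $I_w$ be the set of derivatives $\v'(0)$ of the holomorphic maps $\v:\D\to\Omega$ with $\v(0)=w$. By the Schwarz lemma, $I_w=d(f\circ T)_0(\overline{\B^n})$, where $T$ is an automorphism of $\B^n$ with $T(0)=z$. Since $|\det dT_0|^2=(1-\|z\|^2)^{n+1}$, the volume of $I_w$ is a constant multiple of $R(w)^{2n+2}$. Taking convex combinations of discs, we see that
\[
(1-\lambda)I_w+\lambda I_{w'}\subset I_{(1-\lambda)w+\lambda w'},\qquad 0\leq\lambda\leq1.
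\]
By the Brunn--Minkowski inequality in $\R^{2n}$, the function $R^{(n+1)/n}$ is concave, and hence so is $R$. Thus $\tilde f\in K(\B^{n+1})$. A ball in $\tilde f(\B^{n+1})$ projects onto a ball of the same radius in $\Omega$, so $r(\tilde f)\leq r(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\lambda:=\frac12\sqrt{\pi-2}$. We have $\psi\geq0$ and $\xi^2\geq2\lambda|\xi|-\lambda^2$ for all real $\xi$. By Lemma \ref{tube}, the four real linear forms
\[
y+2\lambda t,\qquad y-2\lambda t,\qquad -y+2\lambda s,\qquad -y-2\lambda s
\]
are therefore smaller than $\frac\pi4+\lambda^2=\frac{\pi-1}2$ on $\Psi(\B^2)$. Each has norm $\sqrt{1+4\lambda^2}=\sqrt{\pi-1}$.

Suppose that $\Psi(\B^2)$ contains a ball of radius $r$. The four forms add up to zero, so one of them is nonnegative at the center of the ball. Its supremum on the ball is at least $r\sqrt{\pi-1}$, whence $r\leq\frac12\sqrt{\pi-1}$. By Lemma \ref{mono}, $\beta_n\leq\frac12\sqrt{\pi-1}<\frac\pi4$ for all $n\geq2$.
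\end{proof}

\section{Lower bounds for $\beta_n$}\label{lower}

\subsection{Averaging the second coefficient}
Let $n\geq2$ and $f\in K(\B^n)$. For a unit vector $u$ set
\[
\tau(u):=\la P(u),u\ra.
\]
This is the second coefficient of $\zeta\mapsto\la f(\zeta u),u\ra$. A {\sl balanced family} consists of finitely many unit vectors $u_j$ and weights $\mu_j>0$ such that $\sum\mu_j=1$ and $\sum\mu_ju_j=0$.

A single value $\tau(u)$ can have modulus $1$, as it does for $f(z)=z/(1-z_1)$. Balanced averages are smaller:

\begin{proposition}\label{balanced}
For every $f\in K(\B^n)$ and every balanced family,
\[
\Big|\sum_j\mu_j\tau(u_j)\Big|\leq\al_n:=\min\left\{\frac34,\ \frac{3\sqrt3}4\cdot\frac{n-1}{n+1}\right\}.
\]
\end{proposition}

The bound $3/4$ rests on a two-point inequality. The expression $W$ below is chosen so that it vanishes when $P(z)=\ell(z)z$ with $\ell$ linear.

\begin{lemma}\label{two}
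Let $u,v$ be unit vectors and write $\la u,v\ra=a+ib$ with $a,b\in\R$. Set
\[
W(u,v):=\la P(u-v),u+v\ra-2ib\,\big(\tau(u)-\tau(v)\big).
\]
Then $|W(u,v)|\leq\frac12\sqrt{(1-a)(9+2a)}$.
\end{lemma}

\begin{proof}
We may assume $u\neq v$. Let $m:=\frac12\|u-v\|$ and $e_1:=(u-v)/(2m)$. Since $\Re\la u+v,e_1\ra=0$, there are $\eta\in\R$, $\gamma\geq0$ and a unit vector $e_2\perp e_1$ such that
\[
u=(m-i\eta)e_1+\gamma e_2,\qquad v=(-m-i\eta)e_1+\gamma e_2.
\]
Put $k:=\eta^2+\gamma^2=1-m^2$. Then $a=1-2m^2$, $b=2m\eta$ and $k=(1+a)/2$.

With the notation \eqref{expP} and \eqref{defc}, we have
\[
\la P(u-v),u+v\ra=8m^2(i\eta p_0+\gamma c_0).
\]
Also, if $|\omega|^2=1-\gamma^2$, then
\[
\tau(\omega e_1+\gamma e_2)=(1-\gamma^2)(p_0\omega+p_1\gamma)+p_2\gamma^2\overline\omega+q_0\gamma\omega^2+q_1\gamma^2\omega+q_2\gamma^3.
\]
Taking $\omega=\pm m-i\eta$ and subtracting, we get
\[
\tau(u)-\tau(v)=2m\big[p_0+\gamma^2(c_1-c_3)-2i\eta\gamma c_0\big].
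\]
The terms in $p_0$ cancel in $W=W(u,v)$, and what remains is
\[
W=8m^2\gamma\big[(1-2\eta^2)c_0-i\eta\gamma(c_1-c_3)\big].
\]

We apply \eqref{AD} with $A=1-2\eta^2$ and $D=\eta\gamma$. Here $N^2=1-4m^2\eta^2\leq1$. Setting $X:=4m^2\gamma^2$ and using $\gamma^2=k-\eta^2$, we obtain
\begin{align*}
|W|^2&\leq16m^4\gamma^2\big(1-4m^2\eta^2+2|\eta|\gamma\big)\\
&=16m^4\big(k-(1+X)\eta^2+2\gamma^3|\eta|\big)\\
&\leq16m^4\left(k+\frac{\gamma^6}{1+X}\right)=4m^2\left(4m^2k+\gamma^4\frac X{1+X}\right).
\end{align*}
Now $X\leq4m^2k=1-a^2\leq1$ and $\gamma^2\leq k$. Therefore
\[
|W|^2\leq2(1-a)\left(1-a^2+\frac{(1+a)^2}8\right)=\frac{(1-a)(9+2a-7a^2)}4,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{balanced}]
Let $S:=\sum\mu_j\tau(u_j)$, and write $\la u_j,u_l\ra=a_{jl}+ib_{jl}$. By expanding $P(u-v)$ we see that
\begin{align*}
W(u,v)=\tau(u)+\tau(v)&+\la P(u),v\ra+\la P(v),u\ra\\
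&-2\la B(u,v),u\ra-2\la B(u,v),v\ra\\
&-2i\,\Im\la u,v\ra\,\tau(u)+2i\,\Im\la u,v\ra\,\tau(v).
\end{align*}
Each of the last six terms is $\R$-linear either in $u$ or in $v$. Since the family is balanced,
\[
\sum_{j,l}\mu_j\mu_lW(u_j,u_l)=2S\qquad\text{and}\qquad\sum_{j,l}\mu_j\mu_la_{jl}=0.
\]
Lemma \ref{two} and the Cauchy--Schwarz inequality give
\[
2|S|\leq\frac12\Big(\sum_{j,l}\mu_j\mu_l(1-a_{jl})\Big)^{1/2}\Big(\sum_{j,l}\mu_j\mu_l(9+2a_{jl})\Big)^{1/2}=\frac32.
\]

For the other bound, consider the linear form $L(x):={\sf trace}\,B(x,\cdot)$. Complete a unit vector $u$ to an orthonormal basis $u,e_2,\dots,e_n$. The coefficient $c_1$ associated with the pair $(u,e_l)$ is $2\la B(u,e_l),e_l\ra-\tau(u)$. Summing over $l=2,\dots,n$ and using Corollary \ref{cubic}, we find
\[
|2L(u)-(n+1)\tau(u)|\leq(n-1)\frac{3\sqrt3}4.
\]
Since $\sum\mu_jL(u_j)=0$, it follows that $(n+1)|S|\leq(n-1)\frac{3\sqrt3}4$.
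\end{proof}

\subsection{Inscribed balls}
The following result contains the lower bounds of Theorem \ref{main}, because $\al_2=\sqrt3/4$ and $\al_n\leq3/4$.

\begin{theorem}\label{lowerthm}
Let $n\geq2$ and $f\in K(\B^n)$. Then $r(f)\geq\frac14\big(\sqrt{\al_n^2+8}-\al_n\big)$.
\end{theorem}

\begin{proof}
Since $r(f)\geq\rho\,r(f_\rho)$ for $0<\rho<1$, we may assume that $\Omega:=f(\B^n)$ is bounded. For a unit vector $u$ let $h(u):=\sup_{w\in\Omega}\Re\la w,u\ra$. This is a positive continuous function, and
\[
r:=r(f)=\max_{c\in\C^n}\ \min_{\|u\|=1}\big(h(u)-\Re\la c,u\ra\big).
\]
Let $c$ realize the maximum, and let $U$ be the compact set of unit vectors at which the minimum is attained for this $c$. Then $0$ lies in the convex hull of $U$. Otherwise there would be $e\in\C^n$ with $\Re\la e,u\ra<0$ for all $u\in U$, and replacing $c$ by $c+\varepsilon e$, with $\varepsilon>0$ small, would increase the minimum. Hence $U$ contains a balanced family $(u_j,\mu_j)$, and
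\begin{equation}\label{dual}
r=\sum_j\mu_jh(u_j).
\end{equation}

Now fix a unit vector $u$ and put $h=h(u)$. The function $\v(\zeta):=\la f(\zeta u),u\ra=\zeta+\tau(u)\zeta^2+\cdots$ has real part smaller than $h$ on $\D$. Thus
\[
\frac{\v(\zeta)}{2h-\v(\zeta)}=\frac\zeta{2h}+\left(\frac{\tau(u)}{2h}+\frac1{4h^2}\right)\zeta^2+\cdots
\]
is a self-map of $\D$ fixing $0$. By the Schwarz--Pick lemma, its second coefficient has modulus at most $1-\frac1{4h^2}$. Taking real parts we get
\[
\Re\tau(u)\leq2h(u)-\frac1{h(u)}.
\]
The function $x\mapsto2x-1/x$ is concave on $(0,+\infty)$. By \eqref{dual} and Proposition \ref{balanced},
\[
2r-\frac1r\geq\sum_j\mu_j\left(2h(u_j)-\frac1{h(u_j)}\right)\geq\Re\sum_j\mu_j\tau(u_j)\geq-\al_n.
\]
So $2r^2+\al_nr-1\geq0$, which is the assertion.
\end{proof}

\section{Upper bound in high dimension}\label{upper}

The last proof suggests looking for a convex map with $\Re\tau$ as negative as possible on an almost balanced family. When $n$ is large, the standard basis is such a family. We take
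\[
g(\zeta):=1-\left(1+\frac\zeta5\right)^{-5},\qquad G(z):=(g(z_1),\dots,g(z_n)).
\]
By \eqref{crit}, a map of this form is convex on $\B^n$ whenever $|\zeta g''/g'|\leq1$ on $\D$; see \cite{LZ} for criteria of this kind. Our function does not satisfy this condition, and we have to use the constraint $\Re\la z,v\ra=0$.

\begin{lemma}\label{diag}
For all $n\geq1$, $G\in K(\B^n)$.
\end{lemma}

\begin{proof}
Since $g'(\zeta)=(1+\zeta/5)^{-6}$, the map $G$ is normalized and locally biholomorphic. Let $p(\zeta):=\zeta g''(\zeta)/g'(\zeta)=-6\zeta/(5+\zeta)$. With $\rho=|\zeta|<1$ and $\xi=\Re\zeta$, we have
\[
1+\Re p=\frac{5(5-4\xi-\rho^2)}{|5+\zeta|^2}>0,\qquad
\kappa(\zeta):=\frac{1-|p|^2}{1+\Re p}=\frac{5+2\xi-7\rho^2}{5-4\xi-\rho^2}.
\]
For fixed $\rho$ the last quotient increases with $\xi\in[-\rho,\rho]$, because its derivative has numerator $30(1-\rho^2)$. Hence
\begin{equation}\label{kappa}
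\kappa(\zeta)\geq\frac{5-7\rho}{5-\rho}\geq\frac35(1-2\rho^2),
\end{equation}
where the second inequality follows from
\[
5(5-7\rho)-3(1-2\rho^2)(5-\rho)=\frac29+(22-6\rho)\left(\rho-\frac23\right)^2>0.
\]

Let $z\in\B^n$ and $v\in\C^n$ satisfy $\Re\la z,v\ra=0$. Write $z_j=\rho_je^{i\theta_j}$ with $\rho_j\geq0$, and $v_j=(x_j+iy_j)e^{i\theta_j}$ with $x_j,y_j\in\R$. Then $\sum\rho_jx_j=0$. With $p_j:=p(z_j)$, completing the square in $y_j$ gives
\begin{align*}
\|v\|^2&-\Re\la(dG_z)^{-1}d^2G_z(v,v),z\ra\\
&=\sum_j\Big((1-\Re p_j)x_j^2+2(\Im p_j)x_jy_j+(1+\Re p_j)y_j^2\Big)\\
&\geq\sum_j\kappa(z_j)x_j^2\geq\frac35\Big(\sum_jx_j^2-2\sum_j\rho_j^2x_j^2\Big),
\end{align*}
by \eqref{kappa}. The real numbers $\rho_jx_j$ add up to zero, so each has modulus at most $\frac12\sum_l|\rho_lx_l|$. Therefore
\[
2\sum_j\rho_j^2x_j^2\leq\Big(\sum_j|\rho_jx_j|\Big)^2\leq\|z\|^2\sum_jx_j^2\leq\sum_jx_j^2,
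\]
and \eqref{crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{example}, Lemma \ref{mono} and Theorem \ref{lowerthm}, only the upper bound in \eqref{dimn} is left. Let $h_0:=g(1)=1-(5/6)^5=0.5981\ldots$

By Lemma \ref{diag} with $n=1$, the function $g$ is univalent and convex. Its coefficients are real, so for $\zeta\in\D$ the number $\Re g(\zeta)=\frac12(g(\zeta)+g(\overline\zeta))$ belongs to $g(\D)\cap\R=g((-1,1))$. Hence $\Re g<h_0$ on $\D$.

The moduli of the Taylor coefficients of $g$ add up to $(5/4)^5-1$. Thus $|g(\zeta)|\leq|\zeta|+M|\zeta|^2$ on $\D$, with $M:=(5/4)^5-2<1+h_0$. It follows that every $w\in G(\B^n)$ satisfies
\[
\Re w_j<h_0\quad(j=1,\dots,n),\qquad-\sum_j\Re w_j\leq\sqrt n+M.
\]
If the ball of center $c$ and radius $r$ is contained in $G(\B^n)$, then
\[
\Re c_j+r\leq h_0\quad(j=1,\dots,n),\qquad-\sum_j\Re c_j+r\sqrt n\leq\sqrt n+M.
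\]
Adding these $n+1$ inequalities, we obtain
\[
(n+\sqrt n)\,r\leq nh_0+\sqrt n+M\leq(n+\sqrt n)\left(h_0+\frac1{\sqrt n}\right).
\]
Therefore $\beta_n\leq r(G)\leq h_0+1/\sqrt n$.
\end{proof}

\begin{remark}
The unboundedness of $\Psi$ plays no role in Theorem \ref{example}. For $0.94\leq\rho<1$ the dilation $\Psi_\rho\in K(\B^2)$ is holomorphic past the closed ball, and $r(\Psi_\rho)\leq r(\Psi)/\rho<\pi/4$.
\end{remark}

\begin{remark}
For convex maps with $k$-fold symmetry, $k\geq2$, the Bloch constant coincides with the Koebe constant, in which only balls centered at the origin are allowed \cite{GV}. For the whole class $K(\B^n)$ the Koebe constant is $1/2$. By Theorem \ref{main}, the Bloch constant exceeds it by more than $0.044$ in every dimension.
\end{remark}

\end{document}
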